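\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\e}{\mathbf e}
\renewcommand{\arraystretch}{1.7}

\title{Exact almost-sure rates for weighted Birkhoff averages,\\ and the best possible weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give criteria of Khintchine type for the rate of convergence of weighted Birkhoff averages over almost every rotation of $\T^d$. They close the gaps between the upper and lower bounds of Tong and Li. They also determine the fastest rate obtainable with any weights that do not depend on the rotation. For analytic observables the rate is, up to iterated logarithms,
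$\exp(-(N/\log N)^{1/(d+2)})$ for Laskar's weighting function,
$\exp(-(N/\log^2N)^{1/(d+1)})$ for the best weighting functions, and
$\exp(-(N/\log N)^{1/(d+1)})$ for the best weights that may vary freely with $N$.
The results cover finite smoothness, logarithmic $C^\infty$ classes and all Gevrey classes, in discrete and continuous time.
\end{abstract}

\section{The problem and previous results}

Write $\e(t)=e^{2\pi it}$ and $\|t\|=\operatorname{dist}(t,\Z)$. For a vector, $|k|$ is the supremum norm. For a set, $|S|$ is its Lebesgue measure.

A \emph{scheme} is an array of complex numbers $\mu_{N,n}$, $0\le n<N$, defined for large $N$, with $\sum_n\mu_{N,n}=1$. Its error for the rotation vector $\rho\in\T^d$ is
\[
\E_Nf(\theta)=\sum_{n=0}^{N-1}\mu_{N,n}f(\theta+n\rho)-\int_{\T^d}f .
\]
A \emph{profile} is a real function $w\in C^\infty(\R)$ supported in $[0,1]$ with $\int w>0$. We normalize it by $\int|w|=1$. It defines the usual weighted Birkhoff average
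\[
\mu_{N,n}=w(n/N)/Z_N,\qquad Z_N=\textstyle\sum_n w(n/N).
\]
The standard examples are the \emph{Laskar profiles}, proportional to $\exp(-x^{-p}(1-x)^{-q})$ on $(0,1)$, where $p,q>0$. For these we put $\beta=1+1/\min(p,q)$. Laskar's original function has $p=q=1$ and $\beta=2$.

For a nondecreasing $\Phi:[1,\infty)\to(0,\infty)$, let $\F_\Phi$ be the set of $f:\T^d\to\mathbb C$ with absolutely convergent Fourier series and $|\hat f(k)|\le1/\Phi(|k|)$ for $k\neq0$. For such $f$,
\begin{equation}\label{fourier}
\E_Nf(\theta)=\sum_{k\ne0}\hat f(k)\,W_N(k\cdot\rho)\,\e(k\cdot\theta),
\qquad W_N(t)=\sum_n\mu_{N,n}\e(nt).
\end{equation}

Weighted sums of this kind go back to Haselgrove \cite{Ha} and Niederreiter \cite{Ni}. Das and Yorke \cite{DY} proved superpolynomial convergence for smooth profiles, smooth observables and Diophantine rotations. The main theorem of Tong and Li \cite[Theorem 3.2]{TL} gives the following bounds for almost every $\rho$. It applies to nonnegative profiles of Gevrey order $\beta$, including the Laskar profiles.
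\begin{center}
\begin{tabular}{lll}
$\Phi(x)$ & upper bound & lower bound, infinitely often\\ \hline
$x^\ell$, $\ell>d$ & $N^{-\ell'}$, any $\ell'<\ell/d$ & $N^{-\ell}$\\
$\exp(\log^\lambda x)$, $\lambda>1$ & $\exp(-c\log^\lambda N)$, some $c>0$ & $\exp(-\log^\lambda N)$\\
$\exp(x^\alpha)$, $\alpha>0$ & $\exp(-N^\xi)$, any $\xi<\frac{\alpha}{d+\alpha\beta}$ & $\exp(-N^\alpha)$, if $\alpha<1/\beta$
\end{tabular}
\end{center}

Some sharper information is available elsewhere. For finite smoothness, Colzani, Gariboldi and Monguzzi \cite{CGM} prove essentially sharp bounds in Sobolev spaces, and the exponent $\ell/d$ should be regarded as known. Indeed, for nonnegative weights Dirichlet's theorem gives a worst-case lower bound of order $1/\Phi(CN^{1/d})$. For analytic observables, however, this is only $\exp(-CN^{1/d})$. The best upper bound there for Laskar's function is
\[
\exp\bigl(-c\,(N/\log^\zeta N)^{1/(d+2)}\bigr),\qquad \zeta>1,
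\]
see \cite[Section 6]{TL2}. Other profiles with faster convergence are studied in \cite{TL3}. Weights adapted to $\rho$ can give a nearly exponential rate when $d=1$ \cite{RB}.

To our knowledge, no matching lower bound was known in any Gevrey class, even for the exponent of $N$. Tong and Li \cite[Section 3.2]{TL}, citing Podvigin and Ryzhikov \cite{PR}, state the determination of the fastest rate over weighting functions as an open problem. They announce a result on rates close to $e^{-cN}$, without specifying a class of observables. We solve the problem for each of the three families of classes above.

\section{Results}

We assume that there are a nondecreasing function $\kappa\ge1$ and constants $c_1,c_2>0$ with
\begin{gather}
c_1\kappa(x)\le\log\frac{\Phi(2x)}{\Phi(x)}\le c_2\kappa(x)\quad\text{for large }x,\label{H1}\\
\liminf_{x\to\infty}\frac{\Phi(2x)}{\Phi(x)}>2^d.\label{H2}
\end{gather}
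After enlarging $c_2$, the upper inequality in \eqref{H1} holds for all $x\ge1$. For the three families above one can take $\kappa=1$, $(1+\log x)^{\lambda-1}$ and $x^\alpha$, respectively.

We describe a rate by the number $L(K)$ of iterates allowed for reaching accuracy $1/\Phi(K)$. Let $L:[1,\infty)\to(0,\infty)$ be continuous, strictly increasing and unbounded, with $L(2x)\le2^bL(x)$ for some $b>0$. Put
\[
K_N=L^{-1}(N),\qquad r_N=\frac1{\Phi(K_N)},\qquad
\gamma_N(k)=\frac{|W_N(k\cdot\rho)|}{r_N\,\Phi(|k|)}\quad(k\ne0).
\]
A scheme \emph{attains} the rate $r_N$ at $\rho$ if $\sum_{k\neq0}\gamma_N(k)\to0$. It \emph{misses} the rate at $\rho$ if $\limsup_N\sup_k\gamma_N(k)=\infty$. These notions have the following meaning.

\begin{proposition}\label{meaning}
If the rate is attained at $\rho$, then $\sup_{f\in\F_\Phi}\|\E_Nf\|_\infty=o(r_N)$. If it is missed at $\rho$, then:
\begin{enumerate}
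\item[(a)] $\limsup_N\|\E_Nf\|_\infty/r_N=\infty$ for every $f\in\F_\Phi$ with $\inf_{k\ne0}\Phi(|k|)|\hat f(k)|>0$;
\item[(b)] some $f\in\F_\Phi$ satisfies $\limsup_N\inf_\theta|\E_Nf(\theta)|/r_N=\infty$;
\item[(c)] given a countable set $\Xi\subset\T^d$, some real-valued $f\in\F_\Phi$ satisfies $\limsup_N|\E_Nf(\theta)|/r_N=\infty$ for almost every $\theta$ and for all $\theta\in\Xi$.
\end{enumerate}
\end{proposition}

Throughout, $\kappa_j=\kappa(2^j)$ and $L_j=L(2^j)$ for $j\ge0$. For a profile $w$ and $m>0$ put
\[
\hat w(u)=\int_0^1w(x)\e(ux)\,dx,\qquad D_w(m)=\sup_{u>0}u\,|\hat w(u)|^{1/m}.
\]
The function $|\hat w|$ is even, rapidly decreasing and at most $1$. Hence $D_w$ is positive, finite and nondecreasing.

\begin{theorem}[A given profile]\label{given}
There are constants $0<a<A$, depending only on $c_1,c_2,b$, with the following property. For a profile $w$ and $y>0$ let
\[
\Sigma_w(y)=\sum_j\frac{2^{jd}D_w(y\kappa_j)}{L_j}.
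\]
If $\Sigma_w(A)<\infty$, then $w$ attains $r_N$ for almost every $\rho$. If $\Sigma_w(a)=\infty$, then $w$ misses $r_N$ for almost every $\rho$.

The convergence of $\Sigma_w(y)$ is independent of $y$, so that the criterion is exact, in each of these cases:
\begin{enumerate}
\item[(i)] $\kappa$ is bounded and $w$ is arbitrary;
\item[(ii)] $\kappa(x)=x^\alpha$ and $w$ is arbitrary;
\item[(iii)] $\kappa$ is arbitrary and $D_w(2m)=O(D_w(m))$ as $m\to\infty$.
\end{enumerate}
The Laskar profiles satisfy $D_w(m)\asymp m^\beta$ for $m\ge1$. For them the criterion is therefore the convergence of $\sum_j2^{jd}\kappa_j^\beta/L_j$.
\end{theorem}

\begin{theorem}[The best schemes]\label{scheme}
If $\sum_j2^{jd}\kappa_j/L_j<\infty$, then some scheme with nonnegative weights attains $r_N$ for almost every $\rho$. If the series diverges, then every scheme misses $r_N$ for almost every $\rho$.
\end{theorem}

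The second assertion needs no positivity, boundedness or regularity of the weights.

\begin{theorem}[The best profiles]\label{profile}
For $i\ge0$ let
\[
\sigma_i=\sum_{j:\ 2^i\le\kappa_j<2^{i+1}}\frac{2^{jd}\kappa_j}{L_j}\in[0,\infty].
\]
If $\sum_i\sqrt{\sigma_i}<\infty$, then some nonnegative profile attains $r_N$ for almost every $\rho$. Otherwise every profile misses $r_N$ for almost every $\rho$.
\end{theorem}

So the criterion is $\sum\sigma_i<\infty$ for schemes and $\sum\sqrt{\sigma_i}<\infty$ for profiles.

\begin{corollary}\label{table}
Let $\Lambda(x)=\log x\,(\log\log x)^{1+\varepsilon}$, and let $r_N=1/\Phi(K_N)$ with $K_N$ taken from the following table, where $\ell>d$, $\lambda>1$ and $c,\alpha>0$.
\begin{center}
\begin{tabular}{l|ccc}
$\Phi(x)$ & Laskar profile & all profiles & all schemes\\ \hline
$x^\ell$ & $\bigl(\frac N{\Lambda(N)}\bigr)^{1/d}$ & $\bigl(\frac N{\Lambda(N)}\bigr)^{1/d}$ & $\bigl(\frac N{\Lambda(N)}\bigr)^{1/d}$\\
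$\exp(\log^\lambda x)$ & $\bigl(\frac N{\Lambda(N)(\log N)^{\beta(\lambda-1)}}\bigr)^{1/d}$ & $\bigl(\frac N{\Lambda(\log N)^2(\log N)^{\lambda}}\bigr)^{1/d}$ & $\bigl(\frac N{\Lambda(N)(\log N)^{\lambda-1}}\bigr)^{1/d}$\\
$\exp(cx^\alpha)$ & $\bigl(\frac N{\Lambda(N)}\bigr)^{1/(d+\alpha\beta)}$ & $\bigl(\frac N{\Lambda(N)^2}\bigr)^{1/(d+\alpha)}$ & $\bigl(\frac N{\Lambda(N)}\bigr)^{1/(d+\alpha)}$
\end{tabular}
\end{center}
If $\varepsilon>0$, the rate is attained for almost every $\rho$ by the Laskar profile, by some profile, and by some scheme, respectively. In the first row it is attained by every profile. If $\varepsilon=0$, the rate is missed for almost every $\rho$ by the Laskar profile, by every profile, and by every scheme, respectively.
\end{corollary}

For continuous time, consider the flow $\theta\mapsto\theta+s\omega$ on $\T^{d+1}$, $d\ge1$. A scheme is now a family of complex measures $\mu_T$ on $[0,T]$, $T\ge1$, with total mass $1$ and uniformly bounded total variation. The average is $\int f(\theta+s\omega)\,d\mu_T(s)$, and $W_T(t)=\int\e(st)\,d\mu_T(s)$. A profile gives $d\mu_T=w(s/T)\,ds/(T\hat w(0))$. The other definitions are unchanged, with frequencies in $\Z^{d+1}$.

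\begin{theorem}[Flows]\label{flows}
Proposition \ref{meaning}, Theorems \ref{given}--\ref{profile} and Corollary \ref{table} hold for flows on $\T^{d+1}$, with $\omega\in\R^{d+1}$ in place of $\rho$. The hypotheses \eqref{H1}, \eqref{H2}, the series and the table are unchanged.
\end{theorem}

For flows this also improves the upper bounds of \cite{TL}. The Gevrey exponent on $\T^{d+1}$ is $\alpha/(d+\alpha\beta)$, where \cite{TL} has $\alpha/(d+1+\alpha\beta)$. On $\T^2$, let $\Phi(x)\sim x^\ell(\log x)^\eta$ with $\ell>1$, and take $L(x)=x(\log x)^{\eta/\ell}$ for large $x$. Then for any profile and almost every $\omega$, the error is $O(T^{-\ell})$ on $\F_\Phi$ if and only if $\eta>\ell$. The sufficient condition in \cite{TL} is $\ell\ge2$ and $\eta>2\ell+1$.

Section \ref{compl} treats H\"older spaces, weights of finite smoothness, arbitrary $\Phi$, and lower bounds valid for every rotation.

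\paragraph{Classical tools.} We use the following standard facts.
\begin{itemize}
\item \emph{Bernstein's inequalities.} A polynomial of degree at most $N$ satisfies $\max_{|z|\le1}|P'|\le N\max_{|z|\le1}|P|$. An entire function of exponential type at most $\sigma$ that is bounded on $\R$ satisfies $\sup_\R|G'|\le\sigma\sup_\R|G|$.
\item \emph{Poisson's inequality} (see \cite{Ko}). If $F$ is bounded and analytic in a disc or half-plane and continuous up to the boundary, then $\log|F|$ is at most the Poisson integral of its boundary values.
\item \emph{The Kochen--Stone inequality} \cite{KS}. If $\sum\mathbb P(E_j)=\infty$, then
\[
\mathbb P(\limsup E_j)\ge\limsup_{n\to\infty}\frac{(\sum_{j\le n}\mathbb P(E_j))^2}{\sum_{i,j\le n}\mathbb P(E_i\cap E_j)}.
\]
For pairwise independent events the right side equals $1$.
\end{itemize}
We fix the constants
\[
A=\max\{2,\ 2c_2/\log2\},\qquad a=\min\{1,\ c_1/(4b)\}.
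\]

\section{Proof of Proposition \ref{meaning}}

The first assertion follows from \eqref{fourier}. So does (a), because the supremum norm dominates every Fourier coefficient.

For (b), let $g(k)=\sup_N\gamma_N(k)$ and $h(N)=\sup_k\gamma_N(k)<\infty$. If $g(k)=\infty$ for some $k$, take $f(x)=\e(k\cdot x)/\Phi(|k|)$. Otherwise proceed inductively. At step $i\ge1$, first choose $0<\delta_i\le2^{-i}$ with $\delta_ih(N_l)\le2^{-i}$ for all $l<i$. Then choose $N_i>N_{i-1}$ and $k_i$ with
\[
\delta_i\gamma_{N_i}(k_i)\ge i+1+\sum_{l<i}\delta_lg(k_l).
\]
The function $f(x)=\sum_i\delta_i\e(k_i\cdot x)/\Phi(|k_i|)$ lies in $\F_\Phi$, since $\sum\delta_i\le1$. For every $\theta$,
\[
\frac{|\E_{N_i}f(\theta)|}{r_{N_i}}\ge\delta_i\gamma_{N_i}(k_i)-\sum_{l<i}\delta_lg(k_l)-\sum_{l>i}\delta_lh(N_i)\ge i.
\]

For (c), take $f$ from (b) and put $f_y=(\operatorname{Re}f+y\operatorname{Im}f)/2\in\F_\Phi$ for $0\le y\le1$. For each $\theta$, at most one $y$ satisfies $\E_Nf_y(\theta)=O(r_N)$, since two such values would give $\E_Nf(\theta)=O(r_N)$. By Fubini's theorem, almost every $y$ has the required property. \qed

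\section{Two metric lemmas}

The first lemma gives all our upper bounds. Its proof is a truncated form of the integration over $\rho$ used in \cite[Theorem 1.1]{CGM}.

\begin{lemma}\label{upper}
Let $m_j\ge A\kappa_j$ and $\tau_j>0$, with $\sum_j2^{jd}\tau_j<\infty$. Suppose that for some constant $C$ and all large $j$,
\[
|W_N(t)|\le C\min\{1,(\tau_j/\|t\|)^{m_j}\}\qquad(L_{j-1}<N\le L_j,\ t\in\T).
\]
Then $r_N$ is attained for almost every $\rho$.
\end{lemma}

\begin{proof}
Fix a large $j$ and put $B_k=\Phi(2^j)/\Phi(|k|)$. For $L_{j-1}<N\le L_j$ we have $\sum_k\gamma_N(k)\le CX_j(\rho)$, where
\[
X_j(\rho)=\sum_{k\ne0}B_k\min\{1,(\tau_j/\|k\cdot\rho\|)^{m_j}\}.
\]
For $k\neq0$, the point $k\cdot\rho$ is uniformly distributed on $\T$ when $\rho$ is uniformly distributed on $\T^d$. Also $\int_\T\min\{1,(y/\|t\|)^m\}\,dt\le4y$ for $y>0$ and $m\ge2$. Since $x\mapsto\min(1,x)$ is subadditive,
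\begin{equation}\label{moment}
\int_{\T^d}\min(1,X_j)\,d\rho\le4\tau_j\Bigl(\sum_{0<|k|\le2^j}B_k^{1/m_j}+\sum_{|k|>2^j}B_k\Bigr).
\end{equation}

If $2^{j-l-1}<|k|\le2^{j-l}$ with $0\le l\le j$, then \eqref{H1} gives $B_k\le e^{c_2(l+1)\kappa_j}$, so $B_k^{1/m_j}\le2^{(l+1)/2}$. There are $O(2^{(j-l)d})$ such $k$. Hence the first sum in \eqref{moment} is $O(2^{jd})$.

By \eqref{H2} there is $\vartheta>1$ such that $B_k\le(\vartheta2^d)^{-l}$ when $2^{j+l}<|k|\le2^{j+l+1}$, $l\ge0$. Hence the second sum is also $O(2^{jd})$.

Thus $\sum_j\min(1,X_j)$ is integrable, and $X_j\to0$ almost everywhere.
\end{proof}

The second lemma is a divergence theorem in which the target may move from one dyadic scale to the next. For $d\ge2$ the argument is the classical one by pairwise independence \cite{Sp}. For $d=1$ we use the method of ubiquitous systems \cite{BDV}. Targets that move with every denominator pose a harder problem \cite{MR}, which we do not need.

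\begin{lemma}\label{hit}
Let $0<\tau_j\le2^{-jd}$ and $\sum_j2^{jd}\tau_j=\infty$. Let $S_j\subset\T$ be a measurable subset of an arc of length $\tau_j$, with $|S_j|\ge\tau_j/2$. Then for almost every $\rho\in\T^d$ there are infinitely many $j$ such that
\[
k\cdot\rho\in S_j\quad\text{for some }k\in\Z^d,\ 0<|k|\le2^j.
\]
\end{lemma}

\begin{proof}
\emph{The case $d\ge2$.} Let $P_j$ be the set of primitive vectors $k$ with $k_1>0$ and $2^{j-1}<|k|\le2^j$. Then $\#P_j\asymp2^{jd}$. Two distinct elements $k,k'$ of $\bigcup_jP_j$ are linearly independent. So $\rho\mapsto(k\cdot\rho,k'\cdot\rho)$ is a surjective homomorphism onto $\T^2$, and it preserves Haar measure. The events $\{k\cdot\rho\in S_j\}$, for $j\ge1$ and $k\in P_j$, are therefore pairwise independent. Their probabilities have infinite sum, so almost surely infinitely many occur.

\emph{The case $d=1$.} Put $\eta_j=2^j\tau_j\le1$ and fix an interval $J\subset(0,1)$. We consider only $j\ge j_0(J)$, and all implied constants are absolute. Let $t_j$ be the centre of the arc containing $S_j$, and put $Q=2^{j-3}$. The middle third of $J$ contains $\asymp4^j|J|$ reduced fractions $p/q$ with $Q/2<q\le Q$. They are at least $Q^{-2}$ apart.

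Take one such fraction. The integers in $(7Q,8Q]$ cover all residues modulo $q$, so one of them, $k$, satisfies $\|kp/q-t_j\|\le1/(2q)$. Hence there is $x$ with
\[
kx\equiv t_j\pmod 1,\qquad |x-p/q|\le\frac1{2qk}\le\frac1{7Q^2}.
\]
Let $I$ be the interval with centre $x$ and length $\tau_j/k\asymp\eta_j4^{-j}$. It lies within $1/(4Q^2)$ of $p/q$. So the intervals attached to different fractions are disjoint, and they lie in $J$. Call them the intervals of level $j$.

At least half of $I$ consists of points $\rho$ with $k\rho\in S_j$. Let $E_j$ be the union of these subsets over all intervals of level $j$. Then $|E_j|\asymp\eta_j|J|$.

An interval of length $y$ meets $O(4^jy+1)$ intervals of level $j$. For $i<j$ it follows that
\[
|E_i\cap E_j|\lesssim4^i|J|\,(4^{j-i}\eta_i+1)\,\eta_j4^{-j}
=|J|\,(\eta_i\eta_j+4^{i-j}\eta_j).
\]
With $H_n=\sum_{j_0\le j\le n}\eta_j\to\infty$, we get $\sum_{j_0\le i,j\le n}|E_i\cap E_j|\lesssim|J|(H_n^2+H_n)$. The Kochen--Stone inequality gives $|\limsup E_j|\gtrsim|J|$.

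So the set of $\rho$ with the required property fills a fixed proportion of every interval. By Lebesgue's density theorem it has full measure.
\end{proof}

\section{The best schemes: proof of Theorem \ref{scheme}}

Suppose that the series converges. For $L_{j-1}<N\le L_j$ put $m_j=\lceil A\kappa_j\rceil$ and $M=\lceil N/m_j\rceil$, and define the weights by
\[
W_N(t)=\Bigl(\frac1M\sum_{n=0}^{M-1}\e(nt)\Bigr)^{m_j}.
\]
These are iterated averages of the kind used in \cite{Ha,Ni}, with the order depending on $N$. The coefficients are nonnegative and sum to $1$, and the degree is $m_j(M-1)<N$. The inner average has modulus at most $\min\{1,1/(2M\|t\|)\}$. So Lemma \ref{upper} applies with $\tau_j=m_j/L_{j-1}$, and the rate is attained almost everywhere.

For the converse, we show that $W_N$ cannot decay too quickly near its maximum.

\begin{lemma}\label{arc}
For every scheme, every $N$ and every $0<\tau\le1$, there is an arc of length $\tau$ on at least half of which $|W_N|\ge\frac12e^{-110N\tau}$.
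\end{lemma}

\begin{proof}
Let $|W_N|$ be maximal at $t_*$. Then $|W_N(t_*)|\ge W_N(0)=1$. Define a polynomial $P$ of degree less than $N$ by $P(\e(t))=W_N(t_*+t)/W_N(t_*)$. Then $P(1)=1$, and on the closed unit disc $|P|\le1$ and $|P'|\le N$.

If $\pi\tau\le1/(2N)$, then $|P(\e(t))|\ge1/2$ for all $|t|\le\tau/2$, and we are done.

Otherwise put $x=1-1/(2N)$, so that $|P(x)|\ge1/2$. For $|t|\le\tau/2$ we have $|\e(t)-x|\le2\pi\tau$. Hence the Poisson kernel satisfies
\[
\frac{1-x^2}{|\e(t)-x|^2}\ge\frac1{8\pi^2N\tau^2}.
\]
Since $\log(1/|P|)\ge0$ on the whole circle, Poisson's inequality at $x$ gives
\[
\int_{|t|\le\tau/2}\log\frac1{|P(\e(t))|}\,dt\le8\pi^2(\log2)N\tau^2\le55N\tau^2.
\]
So the integrand exceeds $110N\tau$ on a set of measure at most $\tau/2$.
\end{proof}

Suppose now that the series diverges. Fix a scheme and an integer $s>110/c_1$. For large $j$ put
\[
N_j=\lceil L_{j+s}\rceil,\qquad\tau_j=\min\{\kappa_j/N_j,\ 2^{-jd}\}.
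\]
Since $N_j=O(L_j)$, we have $\sum2^{jd}\tau_j=\infty$. Let $S_j$ be the set given by Lemma \ref{arc} for $N_j$ and $\tau_j$.

By Lemma \ref{hit}, for almost every $\rho$ and infinitely many $j$ there is $0<|k|\le2^j$ with $|W_{N_j}(k\cdot\rho)|\ge\frac12e^{-110\kappa_j}$. For large such $j$, \eqref{H1} gives
\[
\gamma_{N_j}(k)\ge\frac{\Phi(2^{j+s})}{\Phi(2^j)}\cdot\tfrac12e^{-110\kappa_j}
\ge\tfrac12e^{(c_1s-110)\kappa_j}\ge\tfrac12e^{c_1s-110}.
\]
Intersecting these sets of full measure over all $s$ shows that the rate is missed almost everywhere. \qed

\section{A given profile: proof of Theorem \ref{given}}

Write $D=D_w$. As in \cite{DY}, Poisson summation gives
\begin{equation}\label{poisson}
W_N(t)=\frac N{Z_N}\sum_{l\in\Z}\hat w(N(t+l)),\qquad\frac N{Z_N}\to\frac1{\hat w(0)}\ge1.
\end{equation}
By the definition of $D$,
\begin{equation}\label{decay}
|\hat w(u)|\le(D(m)/|u|)^m\qquad(u\ne0).
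\end{equation}
For $|t|\le1/2$ and $m\ge2$ we also have
\begin{equation}\label{alias}
\sum_{l\ne0}\Bigl|\frac t{t+l}\Bigr|^m\le2t^2\sum_{l\ge1}(l-\tfrac12)^{-2}=\pi^2t^2.
\end{equation}

\subsection*{The upper bound}
The sums $\sum_n|\mu_{N,n}|$ are bounded. Together with \eqref{poisson}--\eqref{alias}, this gives
\[
|W_N(t)|\le C\min\Bigl\{1,\Bigl(\frac{D(m)}{N\|t\|}\Bigr)^m\Bigr\}
\]
for all large $N$ and all $m\ge2$, with $C$ depending only on $w$. If $\Sigma_w(A)<\infty$, apply Lemma \ref{upper} with $m_j=A\kappa_j$ and $\tau_j=D(m_j)/L_{j-1}$.

\subsection*{The lower bound}
The next lemma says that, for each $m$ and each small $t$, the preceding estimate is sharp at some time $N$.

\begin{lemma}\label{sample}
There is $t_0=t_0(w)>0$ such that, for every integer $m\ge2$ and every $0<t\le t_0$, some integer $N\ge D(m)/t$ satisfies
\[
|W_N(t)|\ge\frac14\Bigl(\frac{D(m)}{Nt}\Bigr)^m.
\]
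\end{lemma}

\begin{proof}
Choose $t_0\le1/20$ so small that $N/Z_N\ge1/2$ for all $N\ge D(2)/t_0$.

The function $G(u)=u^m\hat w(u)$ is entire of exponential type at most $2\pi$, and tends to zero along $\R$. Its modulus attains the maximum $D(m)^m$ at some $u_*>0$. Since $|\hat w|\le1$, we have $u_*\ge D(m)$.

Put $N=\lceil u_*/t\rceil$. Bernstein's inequality gives $|G(Nt)|\ge(1-2\pi t)D(m)^m$. By \eqref{decay} and \eqref{alias},
\[
\Bigl|\sum_l\hat w(N(t+l))\Bigr|\ge(1-2\pi t-\pi^2t^2)\Bigl(\frac{D(m)}{Nt}\Bigr)^m\ge\frac12\Bigl(\frac{D(m)}{Nt}\Bigr)^m.
\]
The lemma follows from \eqref{poisson}.
\end{proof}

The lemma gives no upper bound for $N$. We will take $m$ to be a small multiple of $\kappa_j$. Then any loss caused by a large $N$ is outweighed by the decrease of $r_N$.

Assume $\Sigma_w(a)=\infty$. If $\kappa$ is bounded, then $\sum2^{jd}/L_j=\infty$ and Theorem \ref{scheme} applies. So assume $\kappa_j\to\infty$, and put
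\[
m_j=\lceil a\kappa_j\rceil,\qquad\tau_j=\min\{D(m_j)/L_{j+1},\ 2^{-jd}\}.
\]
Then $\sum2^{jd}\tau_j=\infty$, and $2\le m_j\le2a\kappa_j$ for large $j$. By Lemma \ref{hit}, for almost every $\rho$ there are infinitely many $j$ with
\begin{equation}\label{near}
k\cdot\rho\equiv t\pmod1\quad\text{for some }0<|k|\le2^j,\ \ 0<t\le\tau_j.
\end{equation}

Take a large such $j$, and let $N$ be given by Lemma \ref{sample} for $m_j$ and $t$. Then $N\ge D(m_j)/t\ge L_{j+1}$. Let $s\ge1$ be the integer with $L_{j+s}\le N<L_{j+s+1}$. Since $L_{j+s+1}\le2^{bs}L_{j+1}$,
\[
|W_N(k\cdot\rho)|\ge\tfrac14(L_{j+1}/N)^{m_j}\ge\tfrac14\,2^{-bsm_j}\ge\tfrac14e^{-c_1s\kappa_j/2}.
\]
The last step uses $bm_j\le2ab\kappa_j\le c_1\kappa_j/2$. On the other hand,
\[
\frac{\Phi(K_N)}{\Phi(|k|)}\ge\frac{\Phi(2^{j+s})}{\Phi(2^j)}\ge e^{c_1s\kappa_j}.
\]
Therefore $\gamma_N(k)\ge\frac14e^{c_1\kappa_j/2}$, which tends to infinity with $j$. The rate is missed at $\rho$.

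\subsection*{Independence of $y$}
In case (i), $D(y\kappa_j)\asymp1$ for each fixed $y$. In case (iii), $D(y\kappa_j)\asymp D(\kappa_j)$. In case (ii), $2^\alpha\kappa_j=\kappa_{j+1}$, so shifting the index gives $\Sigma_w(2^\alpha y)\le2^b\Sigma_w(y)$. Since $\Sigma_w$ is nondecreasing, this proves the claim in all three cases.

\subsection*{The Laskar profiles}
Reflection preserves $|\hat w|$, so we may assume $p\le q$ and $\beta=1+1/p$. Since $D$ is monotone, it suffices to consider large integers $m$. Constants depend only on $p$ and $q$.

Let $0<x<1$ and $y=\min(x,1-x)$. If $\delta>0$ is a small constant and $|z-x|\le\delta y$, then $z/x$ and $(1-z)/(1-x)$ are within $\delta$ of $1$. Hence
\[
\operatorname{Re}\bigl(z^{-p}(1-z)^{-q}\bigr)\ge\tfrac12x^{-p}(1-x)^{-q}\ge\tfrac12y^{-p}.
\]
Cauchy's estimate gives
\[
|w^{(m)}(x)|\le C\,m!\,(\delta y)^{-m}e^{-y^{-p}/2}\le(C'm^\beta)^m,
\]
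as in \cite{TL2}. Integration by parts then gives $D(m)\le C'm^\beta$.

Conversely, at $x=m^{-1/p}\le1/2$ we have $w(x)\ge ce^{-2^qm}$. All derivatives of $w$ vanish at $0$, so Taylor's formula gives
\[
\|w^{(m)}\|_\infty\ge m!\,x^{-m}w(x)\ge(c'm^\beta)^m.
\]
Put $V=D(m+2)$. Use $|\hat w(u)|\le1$ for $|u|\le V$, and $|\hat w(u)|\le(V/|u|)^{m+2}$ otherwise. Fourier inversion gives
\[
\|w^{(m)}\|_\infty\le(2\pi)^m\int_\R|u|^m|\hat w(u)|\,du\le4(2\pi)^mV^{m+1}.
\]
Hence $D(m+2)\gtrsim m^{\beta m/(m+1)}\gtrsim m^\beta$. This completes the proof of Theorem \ref{given}. \qed

\section{The best profiles: proof of Theorem \ref{profile}}

The following lemma is a form of the Denjoy--Carleman theorem. The construction in (b) is the classical one used by Ingham \cite{In}.

\begin{lemma}\label{DC}
\begin{enumerate}
\item[(a)] Every profile satisfies $\sum_{i\ge0}2^i/D_w(a2^i)<\infty$.
\item[(b)] If $\varepsilon_i>0$ and $\sum_{i\ge0}\varepsilon_i=1$, there is a nonnegative profile with $D_w(A2^{i+1})=O(2^i/\varepsilon_i)$.
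\end{enumerate}
\end{lemma}

\begin{proof}
(a) The function $\hat w$ is analytic and bounded by $1$ in the upper half-plane, and it is not identically zero. Poisson's inequality at a point where it does not vanish gives
\[
\int_0^\infty\frac{\log(1/|\hat w(u)|)}{1+u^2}\,du<\infty.
\]
Put $u_i=3D_w(a2^i)$. By \eqref{decay}, $\log(1/|\hat w(u)|)\ge a2^i$ whenever $u\ge u_i$. Hence
\[
\sum_{i:\ u_i\le u}2^i\le\frac2a\log\frac1{|\hat w(u)|}.
\]
Integrating against $u^{-2}\,du$ over $[u_0,\infty)$ gives $\sum_i2^i/u_i<\infty$.

(b) Put $n_i=\lceil A2^{i+1}\rceil$. Consider a sum of independent random variables in which, for each $i$, there are $n_i$ terms uniformly distributed on $[0,\varepsilon_i/n_i]$. Its law is supported in $[0,1]$. For every $i$, its Fourier transform is at most $(n_i/(\pi\varepsilon_i|u|))^{n_i}$ in modulus. So the law has a smooth density $w$, and $D_w(n_i)\le n_i/(\pi\varepsilon_i)$.
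\end{proof}

Suppose that $\sum\sqrt{\sigma_i}<\infty$. Apply (b) with $\varepsilon_i$ proportional to $\sqrt{\sigma_i}+2^{-i}$. Then
\[
\Sigma_w(A)\le\sum_i\sigma_i\frac{D_w(A2^{i+1})}{2^i}\lesssim\sum_i\frac{\sigma_i}{\varepsilon_i}\lesssim\sum_i\sqrt{\sigma_i}<\infty.
\]
By Theorem \ref{given}, $w$ attains the rate almost everywhere.

Conversely, suppose that some profile has $\Sigma_w(a)<\infty$. We have $\sum_i\sigma_iD_w(a2^i)2^{-i}\le2\Sigma_w(a)$. By Cauchy--Schwarz and (a),
\[
\Bigl(\sum_i\sqrt{\sigma_i}\Bigr)^2\le2\Sigma_w(a)\sum_i\frac{2^i}{D_w(a2^i)}<\infty.
\]
So if $\sum\sqrt{\sigma_i}=\infty$, every profile has $\Sigma_w(a)=\infty$ and misses the rate almost everywhere. \qed

\begin{proof}[Proof of Corollary \ref{table}]
For each entry, let $L$ be the inverse of $N\mapsto K_N$, modified on a bounded interval if necessary.

In the first and third columns, and in the whole first row, the terms of the series in Theorem \ref{given} or \ref{scheme} are comparable to $1/\Lambda(2^j)\asymp1/(j(\log j)^{1+\varepsilon})$.

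In the middle column of the third row, $2^{jd}\kappa_j/L_j\asymp\Lambda(2^j)^{-2}$. Each $\sigma_i$ has a bounded number of terms. So $\sum\sqrt{\sigma_i}$ converges exactly when $\sum1/\Lambda(2^j)$ does.

In the middle column of the second row, $2^{jd}\kappa_j/L_j\asymp1/(j\Lambda(j)^2)$. For large $i$, the indices $j$ occurring in $\sigma_i$ satisfy $\log j\asymp i$ and $\sum1/j\asymp1$. Thus $\sqrt{\sigma_i}\asymp1/(i(\log i)^{1+\varepsilon})$.

In every case the relevant series converges for $\varepsilon>0$ and diverges for $\varepsilon=0$.
\end{proof}

\section{Flows: proof of Theorem \ref{flows}}

The proof of Proposition \ref{meaning} is unchanged. The other proofs involve the dynamics only through Lemmas \ref{upper}--\ref{sample}, so it suffices to give their analogues.

Write $\omega=v(\rho,1)$ with $v\ne0$ and $\rho\in\R^d$. By Fubini's theorem we may fix $v$ and argue for almost every $\rho$ with $|\rho|\le R$, where $R$ is arbitrary. For a frequency $(k,l)\in\Z^d\times\Z$ we have $(k,l)\cdot\omega=v(k\cdot\rho+l)$.

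\emph{Lemma \ref{upper}.} For a profile, $W_T(t)=\hat w(Tt)/\hat w(0)$. For Theorem \ref{scheme}, let $\mu_T$ be the $m_j$-fold convolution of the uniform distribution on $[0,T/m_j]$. In both cases, with the same $\tau_j$ and $m_j$ as before,
\[
|W_T(t)|\le C\min\{1,(\tau_j/|t|)^{m_j}\}\qquad(L_{j-1}<T\le L_j,\ t\in\R).
\]
Put $\tau_j'=\tau_j/|v|$. Since $\sum2^{jd}\tau_j<\infty$, we have $\tau_j'\le2^{-j}$ for large $j$. Separating the term with $|t+l|=\|t\|$, we obtain
\[
\sum_l|W_T(v(t+l))|\le C\min\{1,(\tau_j'/\|t\|)^{m_j}\}+3C(2\tau_j')^{m_j}
\le4C\min\{1,(\tau_j'/\|t\|)^{m_j}\}.
\]
Also $\Phi(|(k,l)|)\ge\Phi(|k|)$. So the frequencies with $k\ne0$ contribute at most $4CX_j$ to $\sum\gamma_T$, where $X_j$ is formed with $\tau_j'$. This tends to zero almost everywhere.

By \eqref{H1} and the choice of $A$, we have $\Phi(2^j)/\Phi(1)\le2^{jm_j/2}$. So the frequencies with $k=0$ contribute at most $4C\,2^{jm_j/2}(\tau_j')^{m_j}$, which also tends to zero.

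\emph{Lemma \ref{hit}.} Let $\tau_j$ be as in that lemma. Let $S_j\subset[-\tau_j,\tau_j]$ fill at least half of an interval of length $\tau_j$. Choose an integer $s_0$ with $2^{s_0}\ge\max(1/|v|,\,dR+1)$, and apply Lemma \ref{hit} to the sets $v^{-1}S_{j+s_0}$ modulo $1$.

For almost every $\rho$ and infinitely many $j$, we obtain $0<|k|\le2^j$ and $l\in\Z$ with $k\cdot\rho+l\in v^{-1}S_{j+s_0}\subset[-1,1]$. Then $|(k,l)|\le2^{j+s_0}$ and $(k,l)\cdot\omega\in S_{j+s_0}$, as required.

\emph{Lemma \ref{arc}.} Let $M\ge1$ bound the total variations, and put $F=W_T/M$. In the closed upper half-plane $|F|\le1$ and $|F'|\le2\pi T$, and $F(0)=1/M$. So $|F(z)|\ge1/(2M)$ there when $|z|\le y:=1/(4\pi MT)$. If $\tau>2y$, Poisson's inequality at $iy$ gives
\[
\int_{|t|\le\tau/2}\log\frac1{|F(t)|}\,dt\le\frac{\pi\tau^2}{2y}\log(2M).
\]
Thus for every $\tau>0$ we have $|W_T|\ge\frac12e^{-C_MT\tau}$ on at least half of $[-\tau/2,\tau/2]$, where $C_M=4\pi^2M\log(2M)$. This constant replaces $110$.

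\emph{Lemma \ref{sample}.} Take $T=u_*/t$. Then $T\ge D(m)/t$ and $|W_T(t)|\ge|\hat w(u_*)|=(D(m)/(Tt))^m$. \qed

\section{Complements}\label{compl}

We return to discrete time.

\paragraph{H\"older spaces.} \emph{For every real $\ell>0$ and every profile, the following holds for almost every $\rho$. If $\sum2^{jd}/L_j<\infty$, the error is $o(K_N^{-\ell})$ uniformly on the unit ball of $C^\ell(\T^d)$. Otherwise some $f\in C^\ell(\T^d)$ satisfies $\limsup_NK_N^\ell\inf_\theta|\E_Nf(\theta)|=\infty$.}

Take $\Phi(x)=x^\ell$ and $\kappa=1$. Hypothesis \eqref{H2} was used only for the frequencies $|k|>2^j$ in \eqref{moment}. For $L_{j-1}<N\le L_j$, replace $f$ by its de la Vall\'ee Poussin mean of degree $2^j$. This mean has no such frequencies, and its coefficients are $O(|k|^{-\ell})$. By Jackson's theorem it differs from $f$ by $O(2^{-j\ell})$ uniformly. In the convergent case the error is therefore $O(K_N^{-\ell})$, with a constant independent of $L$ for large $N$. Applying this to $x\mapsto L(x)/n$ for every positive integer $n$ gives $o(K_N^{-\ell})$, because $L^{-1}(nN)\ge\frac12n^{1/b}K_N$.

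In the divergent case, the function built in Proposition \ref{meaning}(b) belongs to $C^\ell$, because the functions $|k|^{-\ell}\e(k\cdot x)$ are bounded in $C^\ell$.

\paragraph{Weights of finite smoothness.} The lower bound in Theorem \ref{scheme} covers all such weights. For the upper bound with $\Phi(x)=x^\ell$, $\ell>d$, it suffices that $w\in C^M(\R)$ for an integer $M>\ell/d$. Indeed, take $m_j=M$ in \eqref{moment}. The first sum is then $\sum_{0<|k|\le2^j}(2^j/|k|)^{\ell/M}=O(2^{jd})$.

\paragraph{Arbitrary $\Phi$.} \emph{Let $\Phi$ be any nondecreasing function with $\sum_{k\neq0}1/\Phi(|k|)<\infty$, and let $f(x)=\sum_{k\ne0}\e(k\cdot x)/\Phi(|k|)$. For every scheme and almost every $\rho$,}
\[
\limsup_{N\to\infty}\ \Phi\bigl((N/\log N)^{1/d}\bigr)\,\|\E_Nf\|_\infty>0.
\]
Apply Lemmas \ref{arc} and \ref{hit} with $N_j=\lfloor j2^{jd}/2\rfloor$ and $\tau_j=1/N_j$. For infinitely many $j$ they give $\|\E_{N_j}f\|_\infty\ge\frac12e^{-110}/\Phi(2^j)$. Moreover $(N_j/\log N_j)^{1/d}\asymp2^j$. The same argument works with $N_j$ multiplied by a large fixed integer, and then $(N_j/\log N_j)^{1/d}\ge2^j$ for large $j$, which proves the claim.

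For the uniform error in the general $C^\infty$ case of \cite[Theorem 3.2]{TL}, this replaces the lower bound $1/\Phi(N)$ and removes the growth restriction on $\Phi$.

\paragraph{Every rotation.} \emph{Let $\Phi(x)=\exp(cx^\alpha)$, and let $\rho$ be any vector with $k\cdot\rho\notin\Z$ for all $k\ne0$. A Laskar profile misses the rate $\exp(-CN^{\alpha/(d+\alpha\beta)})$ at $\rho$, for some $C$ independent of $\rho$. Every profile misses the rate $\exp(-c(N/\log N)^{\alpha/(d+\alpha)})$ at $\rho$.}

Suppose that
\begin{equation}\label{every}
L_{j+1}\le2^{jd}D_w(a\kappa_j)\quad\text{for infinitely many }j.
\end{equation}
For these $j$ we have $\tau_j=2^{-jd}$ in \eqref{near}. So \eqref{near} holds by Dirichlet's theorem, after changing the sign of $k$ if necessary, and the rate is missed at $\rho$.

For a Laskar profile, \eqref{every} holds when $L(x)$ is a small multiple of $x^{d+\alpha\beta}$. For an arbitrary profile it holds when $L(x)\asymp x^{d+\alpha}\log x$. Otherwise we would have $\kappa_j/D_w(a\kappa_j)\gtrsim1/j$ for all large $j$, contradicting Lemma \ref{DC}(a).

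\end{document}
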